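\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\dP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cy}{\mathrm{cy}}
\newcommand{\sT}{\mathsf T}
\newcommand{\sR}{\mathsf R}

\title{Long matrix and tensor completion down to the Kesten--Stigum threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each entry of a low-rank $n\times m$ matrix is revealed with probability $d/\sqrt{mn}$. Stephan and Zhu showed that the non-backtracking wedge operator recovers the singular values exceeding both a Kesten--Stigum threshold $\theta_1$ and an amplitude threshold $\theta_2$, and asked whether $\theta_2$ is needed. We answer this by locating every eigenvalue outside the disc of radius $(1+\eps)\theta_1^2$: each comes either from a singular value or from a short cycle of the sampling graph. Cycles can create eigenvalues of modulus $\theta_2^2$. Once they are deleted, the method recovers all singular values above $\theta_1$, and vectors correlated with their left singular vectors. The eigenvalue error is $n^{-1/2+\eps}$, the aspect ratio is arbitrary, and the entries may be noisy. Over this class of models, both the threshold and the exponent $1/2$ are optimal. The proof builds an approximate inverse from self-avoiding paths and does not use the trace method.
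\end{abstract}

\section{Introduction}

In matrix completion, one sees a random subset of the entries of a low-rank matrix and tries to infer the others. With too few samples for exact recovery, it may still be possible to estimate the leading singular values and to find vectors correlated with the singular vectors. For matrices with comparable sides, such \emph{weak recovery} from $O(n)$ samples was obtained in \cite{BCN,SM}, building on the analysis of the non-backtracking matrix in \cite{BLM}.

Unfolding a tensor produces a \emph{long} matrix, with $m\gg n$. Stephan and Zhu \cite{SZ} introduced the non-backtracking wedge operator $B$ for this setting. With about $d\sqrt{mn}$ samples, they proved that a singular value $\nu_i$ creates an eigenvalue of $B$ near $\nu_i^2$, with an informative eigenvector, provided that
\[
\nu_i>\max(\theta_1,\theta_2),\qquad \theta_1=\sqrt{\rho/d},\qquad \theta_2=L/d .
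\]
Here $\rho$ is a variance parameter and $L$ is the rescaled largest entry.

The Kesten--Stigum threshold $\theta_1$ depends on averages of the entries, whereas a single large entry can inflate $\theta_2$. For Gaussian singular vectors and fixed $d$, for instance, $\theta_1$ stays bounded and $\theta_2$ diverges. Amplitude thresholds also occur in \cite{BCN,SM,Coste21}; the authors of \cite{BCN} call theirs often pessimistic and discuss ways to reduce it. The following question is left open in \cite[Section 2.4]{SZ}.

\emph{Is the amplitude threshold a real obstruction, or can the method reach $\theta_1$?}

We show that it is a real feature of the spectrum of $B$, but no obstruction to recovery. The precise statements are Theorems~\ref{thm:values} and~\ref{thm:vectors}.

\begin{theorem}[informal]
Outside the Kesten--Stigum disc, and up to an error $n^{-1/2+\eps}$, the eigenvalues of $B$ are the squared singular values together with explicit values attached to the short cycles of the sampling graph. If the entries on short cycles are discarded, only the squared singular values remain. The associated eigenvectors have explicit overlaps with the left singular vectors.
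\end{theorem}

The proofs in \cite{BLM,BCN,SM,SZ} bound a high power of the operator by the trace method, which brings in high moments of the entries and hence $\theta_2$. The same method is used in recent work on weighted hypergraph block models \cite{FSZ}. We instead multiply $I-t\cB$, where $\cB$ is an edge version of $B$, by the generating function of self-avoiding paths with centered weights. The product is the identity, plus a low-rank term, plus a sum over paths that run into themselves at the very end. Orthogonality bounds this sum in Frobenius norm, and shows that it is small away from short cycles.

Several ingredients have precedents. Self-avoiding paths were used for community detection in \cite{Mas,MNS,HS}. In \cite{DHS} they give a non-spectral estimator of a rank-one spike under heavy-tailed noise. Controlling eigenvalues through the second moment of a random holomorphic function is the idea of \cite{BCG}, and short cycles appear as factors of the limiting characteristic polynomial of a sparse directed graph in \cite{Coste23}. Those two works expand the determinant of a matrix with independent entries, which $B$ is not. Finally, our Lemma~\ref{lem:inverse} resembles the first step of the lace expansion \cite{BS}.

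\section{Setting and main results}

\subsection{Detailed setting}

Let $m\ge n$, and let $M=\sum_{i=1}^r\nu_i\phi_i\psi_i^\top$ be the singular value decomposition of an $n\times m$ matrix of rank $r\geq 1$. For $d\ge1$ and $p=d/\sqrt{mn}$, we observe
\[
A=p^{-1}X\circ\tilde M,\qquad X_{xy}\sim\mathrm{Ber}(p),\qquad \E\tilde M_{xy}=M_{xy},
\]
where all entries of $X$ and $\tilde M$ are independent. The model of \cite{SZ} is the noiseless case $\tilde M=M$.

\paragraph{The wedge matrix and its pruned version}
Let $G$ be the bipartite graph with biadjacency matrix $X$, on vertex sets $V_1,V_2$ of sizes $n,m$. A \emph{wedge} is a path $e=(e_1,e_2,e_3)$ in $G$ with distinct endpoints in $V_1$. Following \cite{SZ}, for wedges $e,f$ put
\[
B_{ef}=\ind\{e_3=f_1,\ e_2\ne f_2\}\,A_{f_1f_2}A_{f_3f_2}.
\]
Fix an integer $h$, and call a cycle \emph{short} if its length is at most $h$. The \emph{pruned} matrix $B^\circ$ is defined by the same formula, after setting to zero the entries of $A$ on the edges of short cycles of $G$. These edges can be found by breadth-first search.

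For a cycle $\fc$ of length $2k$, let $w(\fc)$ be the product of its $2k$ entries in $A$. Its \emph{cycle values} are the $k$ roots of $\lambda^k=w(\fc)$, each counted twice. Let $\mathcal C$ be the multiset of cycle values of all short cycles, and let $\mathcal S$ be the multiset $\{\nu_1^2,\dots,\nu_r^2\}$.

\subsection{Parameters}

Let $L$ be such that $|\tilde M_{xy}|\le L/\sqrt{mn}$ almost surely for all $x,y$, and set
\[
Q_{xy}=\sqrt{mn}\,\E\tilde M_{xy}^2,\quad \rho=\|Q\|,\quad \theta_1=\sqrt{\rho/d},\quad \theta_2=L/d,\quad K=L^2/\rho\ge1,\quad \Lambda=2Kd .
\]
Our only assumption is that, for constants $c,C$ specified below,
\begin{equation}\label{eq:hyp}
h\ge C\log\Lambda\qquad\text{and}\qquad r\Lambda^h\le n^c .
\end{equation}
For large $n$, the choice $h=\lceil\sqrt{\log n}\rceil$ works whenever $r=n^{o(1)}$ and $(\log\Lambda)^2=o(\log n)$. If $K,d,r$ are bounded, one may also take $h$ of order $\log n$.

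\subsection{Main results for long matrix completion}

We say that two multisets of complex numbers \emph{$\eps$-match} if, after discarding from each some elements of modulus less than $(1+\eps)\theta_1^2$, there is a bijection between them that moves each point by at most $n^{-1/2+\eps}\theta_1^2$. Eigenvalues are counted with algebraic multiplicity.

\begin{theorem}[All outliers]\label{thm:values}
For every $\eps\in(0,1/10)$ there are $c,C>0$, depending only on $\eps$, such that under \eqref{eq:hyp} the following holds with probability at least $1-e^{-ch}$.
\begin{enumerate}
\item The spectrum of $B^\circ$ $\eps$-matches $\mathcal S$.
\item The spectrum of $B$ $\eps$-matches $\mathcal S\cup\mathcal C$, where multiplicities add.
\end{enumerate}
\end{theorem}

For a right eigenvector $\xi$, define $\zeta\in\mathbb C^n$ by
\[
\zeta(x)=\sum_{e:\,e_1=x}A_{e_1e_2}A_{e_3e_2}\,\xi(e),
\]
using the pruned entries in the case of $B^\circ$. For a unit left singular vector $\phi\in\mathbb C^n$ with singular value $\nu>\theta_1$, put $\psi=M^\top\phi/\nu$ and, with entrywise squares,
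\begin{equation}\label{eq:Gamma}
\Gamma(\phi)=\Big\langle\ind,\Big(I-\frac{QQ^\top}{\nu^4d^2}\Big)^{-1}\Big(|\phi|^2+\frac{Q|\psi|^2}{\nu^2d}\Big)\Big\rangle\ \ge 1 .
\end{equation}

\begin{theorem}[Left singular vectors]\label{thm:vectors}
On the event of Theorem~\ref{thm:values}, the following also holds. Suppose that $\nu_i^2\ge(1+\eps)\theta_1^2$, and that every element of $\mathcal S$ different from $\nu_i^2$ is at distance at least $n^{-1/4}\theta_1^2$ from it. Let $\xi$ be a right eigenvector of $B^\circ$ whose eigenvalue is matched to $\nu_i^2$. Then $\zeta\ne0$, and there is a unit left singular vector $\phi$ associated with $\nu_i$ such that
\[
\Big|\frac{\langle\phi,\zeta\rangle}{\|\zeta\|}-\frac1{\sqrt{\Gamma(\phi)}}\Big|\le e^{-ch}.
\]
The same holds for $B$ if, in addition, $\operatorname{dist}(\nu_i^2,\mathcal C)\ge n^{-1/4}\theta_1^2$.
\end{theorem}

By \eqref{eq:Sk} below, the term involving $\psi$ contributes at most $\eps^{-1}K^2\sqrt{n/m}$ to \eqref{eq:Gamma}. For long matrices, the overlap formula of \cite{SZ} therefore persists down to $\theta_1$.

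\subsection{Discussion}

\paragraph{Comparison to \cite{SZ}}
Cycle values have modulus at most $\theta_2^2$, so Theorem~\ref{thm:values} explains the radius $\max(\theta_1,\theta_2)^2$ found there. Besides removing $\theta_2$, it allows noise, drops the assumption $m/n\ge d^2(\log_dn)^2$, and involves no separate delocalization parameter.

The rate improves as well. The relative eigenvalue error in \cite{SZ} is $C_0(\max(\theta_1,\theta_2)/\nu_i)^{2\ell}$, with $C_0\geq1$ and $\ell\le\frac1{25}\log_dn$. Since $\nu_i^2\le\rho$, that bound is never below $n^{-1/25}$, compared with $n^{-1/2+\eps}$ here. Moreover $\nu_1>\theta_2$ forces $K<d^2$. Hence \eqref{eq:hyp} covers the regime $r=n^{o(1)}$, $(\log d)^2=o(\log n)$ considered in \cite{SZ} whenever that work yields an outlier. On the other hand, we work with a fixed margin $\eps$, and our failure probability is at best a small power of $n^{-1}$, against $O(d^4n^{-1/4})$ there.

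\paragraph{The role of the amplitude threshold}
Without pruning, $\theta_2$ cannot be removed from the bound on the uninformative eigenvalues.

\begin{proposition}\label{prop:theta2}
Let $\tilde M=M$, let $K,d,r$ be bounded, and let $\theta_2\ge(1+\eps)\theta_1$. Suppose that $|M_{xy}|=L/\sqrt{mn}$ on a submatrix containing a fixed positive fraction of the rows and of the columns. Then, with probability bounded away from zero, $B$ has at least four eigenvalues of modulus $(1+o(1))\theta_2^2$ besides those matched to $\mathcal S$.
\end{proposition}

For example, take $d=2$, $m\gg n$ and $M_{xy}=a_x/\sqrt{mn}$, where $a_x=10$ on a fraction $10^{-4}$ of the rows and $a_x=1$ elsewhere. Then $\theta_1^2\approx0.71$, $\nu_1^2\approx1.01$ and $\theta_2^2=25$. The results of \cite{SZ} give no outlier, and with positive probability the largest eigenvalues of $B$ are indeed spurious. The top eigenvector of $B^\circ$ nevertheless achieves an overlap of about $0.71$.

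\paragraph{Optimality of the threshold and the rate}
Fix $d\geq1$ and draw uniform sign vectors $u,v$. Given these, let $\sqrt{mn}\,\tilde M_{xy}\in\{\pm1\}$ have mean $\nu u_xv_y$. Then $K=1$, $\nu_1=\nu$ and $\theta_1=d^{-1/2}$. Write $\dP_\nu$ for the law of $A$. The next statement follows from standard arguments; compare \cite{FP} for the bipartite block model.

\begin{proposition}\label{prop:lower}
For fixed $\nu<\theta_1$, no test distinguishes $\dP_\nu$ from $\dP_0$ with vanishing error. For $\nu,\nu'\in[0,1/2]$, we have $\mathrm{KL}(\dP_\nu\|\dP_{\nu'})\le2d^2n(\nu-\nu')^2$.
\end{proposition}

Thus no estimator is consistent below $\theta_1$ throughout our class of models. Taking $d>4$, none has error $o(n^{-1/2})$ throughout the range above $\theta_1$. We do not claim that $\theta_1$ is optimal for each particular prior on $M$. Nor do we show that the bulk reaches the circle of radius $\theta_1^2$; for such lower bounds on unweighted graphs, see \cite{McK,CZ}.

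\subsection{Application in tensor completion}

Reveal each entry of an order-$k$ tensor of side $n$ with probability $d/n^{k/2}$. Its mode-$j$ unfolding is an instance of our model with $m=n^{k-1}$. The left singular vectors are the mode-$j$ factors of the higher-order SVD, and for an orthogonally decomposable tensor they are its mode-$j$ components. Theorems~\ref{thm:values} and~\ref{thm:vectors} therefore lower the threshold for estimating these factors to $\theta_1$. In rank one the constants are explicit.

\begin{corollary}
Let $k\ge3$, and observe $w^{(1)}\otimes\dots\otimes w^{(k)}$ without noise. Assume that the $w^{(j)}$ are unit vectors with $\sqrt n\|w^{(j)}\|_\infty\le(\log n)^{O(1)}$ and $n\|w^{(j)}\|_4^4\to\kappa_j<\infty$. Fix $d>\sqrt{\kappa_1\cdots\kappa_k}$ and take $h=\lceil\sqrt{\log n}\rceil$. For the mode-$j$ unfolding, the top eigenvector of $B^\circ$ satisfies
\[
|\langle w^{(j)},\zeta\rangle|/\|\zeta\|\longrightarrow\sqrt{1-\kappa_1\cdots\kappa_k/d^2}\qquad\text{in probability.}
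\]
\end{corollary}

\begin{proof}
Here $Q=\sqrt{mn}\,|\phi|^2(|\psi|^2)^\top$, so $\rho^2\to\kappa_1\cdots\kappa_k$ and $K$ is polylogarithmic. Formula \eqref{eq:Gamma} becomes $\Gamma=(1+\sqrt{mn}\|\psi\|_4^4/d)/(1-\rho^2/d^2)$, and $\sqrt{mn}\|\psi\|_4^4=O(\sqrt{n/m})\to0$.
\end{proof}

For uniformly random unit factors, $d>3^{k/2}$ suffices. The condition $\theta_2<1$ of \cite{SZ} requires $d$ of order $(\log n)^{k/2}$.

\section*{Organization of the appendix}

Appendix~\ref{app:structure} constructs the approximate inverse, states the main technical result (Proposition~\ref{prop:main}), and deduces both theorems from it. Appendix~\ref{app:ineq} collects elementary inequalities. Appendix~\ref{app:local} treats short paths by counting. Appendix~\ref{app:norms} treats paths of all lengths by orthogonality and proves Proposition~\ref{prop:main}. Appendix~\ref{app:opt} proves Propositions~\ref{prop:theta2} and~\ref{prop:lower}. No result of the cited papers is used in the proofs.

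\begin{thebibliography}{99}\small
\bibitem{BCG} C. Bordenave, D. Chafa\"i, D. Garc\'ia-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. \emph{Probab. Theory Related Fields}, 2022.
\bibitem{BCN} C. Bordenave, S. Coste, R. R. Nadakuditi. Detection thresholds in very sparse matrix completion. \emph{Found. Comput. Math.}, 2023.
\bibitem{BLM} C. Bordenave, M. Lelarge, L. Massouli\'e. Nonbacktracking spectrum of random graphs: community detection and nonregular Ramanujan graphs. \emph{Ann. Probab.}, 2018.
\bibitem{BS} D. Brydges, T. Spencer. Self-avoiding walk in 5 or more dimensions. \emph{Comm. Math. Phys.}, 1985.
\bibitem{Coste21} S. Coste. The spectral gap of sparse random digraphs. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 2021.
\bibitem{Coste23} S. Coste. Sparse matrices: convergence of the characteristic polynomial seen from infinity. \emph{Electron. J. Probab.}, 2023.
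\bibitem{CZ} S. Coste, Y. Zhu. The spectral edge of sparse directed Erd\H os--R\'enyi graphs. arXiv:2609.18369.
\bibitem{DHS} J. Ding, S. B. Hopkins, D. Steurer. Estimating rank-one spikes from heavy-tailed noise via self-avoiding walks. \emph{NeurIPS}, 2020.
\bibitem{FSZ} M. Fernandez V, L. Stephan, Y. Zhu. Achieving the Kesten--Stigum bound in the non-uniform hypergraph stochastic block model. arXiv:2604.20907.
\bibitem{FP} L. Florescu, W. Perkins. Spectral thresholds in the bipartite stochastic block model. \emph{COLT}, 2016.
\bibitem{FK} Z. F\"uredi, J. Koml\'os. The eigenvalues of random symmetric matrices. \emph{Combinatorica}, 1981.
\bibitem{HS} S. B. Hopkins, D. Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. \emph{FOCS}, 2017.
\bibitem{Mas} L. Massouli\'e. Community detection thresholds and the weak Ramanujan property. \emph{STOC}, 2014.
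\bibitem{McK} T. McKenzie. An Alon--Boppana bound for the non-backtracking operator. arXiv:2609.17529.
\bibitem{MNS} E. Mossel, J. Neeman, A. Sly. A proof of the block model threshold conjecture. \emph{Combinatorica}, 2018.
\bibitem{SM} L. Stephan, L. Massouli\'e. Non-backtracking spectra of weighted inhomogeneous random graphs. \emph{Math. Stat. Learn.}, 2022.
\bibitem{SZ} L. Stephan, Y. Zhu. A non-backtracking method for long matrix and tensor completion. \emph{COLT}, 2024. arXiv:2304.02077.
\end{thebibliography}

\appendix

\section{Spectral structure outside the bulk}\label{app:structure}

\subsection{Preliminaries}

\paragraph{Conventions}
We rescale so that $\theta_1=1$. Then $L^2=Kd$, $|A_{xy}|\le\theta_2\le\sqrt K$ and $\|M\|_F\le L$. Put $\tau_0=(1+\eps/2)^{-1/2}$ and $\tau=(1+\tau_0)/2<1$. We use two scales of error:
\[
x\lesssim y\ \text{ means }\ x\le(\Lambda h)^{O(1)}y,\qquad\quad x=O_*(y)\ \text{ means }\ \|x\|\le(r\Lambda^h)^{O(1)}y .
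\]
The exponents depend only on $\eps$. We take $C$ large and $c$ small in \eqref{eq:hyp}, so that each factor hidden by $\lesssim$ is at most $\tau^{-h/4}$ and each factor hidden by $O_*$ is at most $n^{\eps/10}$. In particular $h$ and $n$ are large. Note that $\tau^{-h}=O_*(1)$.

Let $V=V_1\sqcup V_2$, with $N_v=n$ on $V_1$ and $N_v=m$ on $V_2$. A \emph{pair} is an edge of the complete bipartite graph, and an \emph{edge} is an edge of $G$. From now on $A,M,X$ denote their symmetric $V\times V$ extensions, with zero diagonal blocks. Set
\[
W=A-M,\qquad S_{uv}=\E A_{uv}^2 .
\]
Thus $S$ is the symmetric extension of $Q/d$, and $\|S\|=1$.

Write $M=U\Sigma U^\top$, where $U$ has the $2r$ orthonormal columns $(\phi_i,\pm\psi_i)/\sqrt2$ and $\Sigma=\operatorname{diag}(\pm\nu_i)$. Let $\hat U=U\Sigma=MU$. Let $U_+$ consist of the columns of $U$ with eigenvalue at least $1$; there are at most $L^2$ of them. Call $b\in\mathbb R^V$ \emph{flat} if $|b(v)|\le L/\sqrt{N_v}$ for all $v$. By Cauchy--Schwarz the columns of $\hat U$ are flat, and hence so are those of $U_+$.

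\paragraph{From wedges to edges}
For oriented edges $e=(e_1,e_2)$, $f=(f_1,f_2)$ and $v\in V$, let
\[
\cB(e,f)=\ind\{e_2=f_1,\ e_1\ne f_2\}A_f,\qquad Z(v,f)=\ind\{f_1=v\}A_f,\qquad T(e,v)=\ind\{e_2=v\}.
\]
The next lemma holds for arbitrary weights, so it also applies after pruning.

\begin{lemma}\label{lem:edges}
We have $\det(I-t\cB)=\det(I-t^2B)$. If $t^2B\xi=\xi\ne0$, there is $\mu\ne0$ such that $t\cB\mu=\mu$ and $Z\mu=t\zeta$ on $V_1$.
\end{lemma}

\begin{proof}
For an edge $(y,x)$ with $y\in V_2$ and wedges $e,f$, put $P_1(e,(y,x))=\ind\{(e_2,e_3)=(y,x)\}$ and $P_2((y,x),f)=\ind\{f_1=x,f_2\ne y\}A_{f_1f_2}A_{f_3f_2}$. Then $B=P_1P_2$, while $P_2P_1$ is the restriction of $\cB^2$ to edges leaving $V_2$. Since $\cB$ exchanges the edges leaving $V_1$ with those leaving $V_2$, the determinants agree. For $x\in V_1$ and $y\in V_2$, define
\[
\mu(x,y)=t\sum_{x'\ne x}A_{x'y}\,\xi(x,y,x'),\qquad \mu(y,x)=t\sum_{y'\ne y}A_{xy'}\,\mu(x,y').
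\]
Then $\mu(e_2,e_3)=t^2(B\xi)(e)=\xi(e)$ for each wedge $e$, and the remaining claims follow by substitution.
\end{proof}

Let $\Pi$ be the coordinate projection onto the oriented edges of short cycles, and $\Pi'=I-\Pi$. Pruning replaces $\cB$ by $\cB\Pi'$.

\paragraph{A weighted norm}
When $m\gg n$, most edges are attached to a leaf in $V_2$. To compensate, we use the norm $\|\mu\|^2=\sum_e\omega_e|\mu(e)|^2$ on functions of oriented edges, where
\[
\omega_e=\begin{cases}\sqrt{n/m}&\text{if $e_1\in V_2$ has degree one in $G$,}\\ 1&\text{otherwise.}\end{cases}
\]
Row vectors carry the dual norm $\sum_f|\cdot|^2/\omega_f$ (squared), and all other spaces are Euclidean. Operator and Frobenius norms refer to these inner products. Note that $\omega=1$ on cycles, and that
\begin{equation}\label{eq:omega}
\omega_e^{-1}\le\sqrt{N_{e_1}/n},\qquad\quad \omega_{(y,x)}\le\sqrt{n/m}+\sum_{x'\ne x}X_{x'y}\quad(y\in V_2).
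\end{equation}

\subsection{An approximate inverse}

For a path $\gamma=(\gamma_0,\dots,\gamma_k)$, write $|\gamma|=k$ and $\gamma^+=\gamma_k$. Let $W_\gamma$ and $S_\gamma$ be the products of the entries along $\gamma$, equal to $1$ if $k=0$. Fix $F\subset V$ and $v\notin F$. In the sums below, $\gamma$ ranges over all self-avoiding paths of the \emph{complete} bipartite graph that start at $v$ and avoid $F$. For $u\in V$ and an oriented edge $f$, define
\begin{align*}
Y_F(v,u)&=\sum_\gamma t^{|\gamma|}W_\gamma\,\ind\{\gamma^+=u\},\\
R_F(v,f)&=\sum_\gamma t^{|\gamma|+1}W_\gamma A_f\,\ind\{\gamma^+=f_1,\ f_2\notin F\cup\gamma\},\\
H_F(v,f)&=\sum_\gamma t^{|\gamma|+2}W_\gamma A_{\gamma^+f_1}A_f\,\ind\{f_1\notin F\cup\gamma,\ f_2\in(F\cup\gamma)\setminus\{\gamma^+\}\},\\
D_F(v,f)&=\sum_\gamma t^{|\gamma|+2}W_\gamma M_{\gamma^+f_1}A_f\,\ind\{f_1\text{ or }f_2\text{ lies in }F\cup\gamma\}.
\end{align*}
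These are polynomials in $t$. Put $\Delta_F=H_F-D_F$ and $Z_F(v,f)=Z(v,f)\ind\{f_2\notin F\}$.

\begin{lemma}\label{lem:inverse}
On every row $v\notin F$, we have $\ R_F(I-t\cB)=tZ_F-t^2Y_FMZ-\Delta_F$.
\end{lemma}

\begin{proof}
Fix $f$, and let $\sum'$ run over the paths $\gamma$ for which $f_1,f_2\notin F\cup\gamma$. At the entry $(v,f)$,
\begin{align*}
R_F&=tZ_F+\textstyle\sum' t^{|\gamma|+2}W_\gamma W_{\gamma^+f_1}A_f,\\
tR_F\cB&=H_F+\textstyle\sum' t^{|\gamma|+2}W_\gamma A_{\gamma^+f_1}A_f,\\
t^2Y_FMZ&=D_F+\textstyle\sum' t^{|\gamma|+2}W_\gamma M_{\gamma^+f_1}A_f.
\end{align*}
The first line splits off the last step of each nontrivial path. The other two separate the terms according to whether $f$ meets $F\cup\gamma$. Now use $A=W+M$.
\end{proof}

We apply this identity to four families of rows. The subscript indicates the matrix formed by these rows, as in $Y_1$, $R_E$ or $\Delta_\cy$.
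\begin{center}
\begin{tabular}{cll}
subscript & row index & row used\\ \hline
$1$ & $x\in V_1$ & $v=x$, $F=\emptyset$\\
$E$ & oriented edge $e$ & $v=e_2$, $F=\{e_1\}$\\
$\cy$ & short cycle $\fc\subset G$, oriented edge $e$ of $\fc$ & $v=e_2$, $F=V(\fc)\setminus\{e_2\}$\\
$U$ & column $a$ of $U$ & $\sum_va(v)\cdot(\text{row }v)$, $F=\emptyset$
\end{tabular}
\end{center}

\subsection{Main technical result}

\begin{proposition}\label{prop:main}
With probability $1-O(\tau^{h/2})$, the short cycles of $G$ are vertex-disjoint, their number is $O_*(1)$, and the following holds for all $|t|\le\tau_0$.
\begin{enumerate}
\item[(a)] For $\bullet\in\{1,E\}$, we have $\|\Delta_\bullet\Pi'\|\lesssim\tau^{3h/4}$ and $\|Y_\bullet U_+\|\lesssim\tau^{-h/4}$. The matrices $\Delta_\bullet$, $R_\bullet\Pi$, $Y_\bullet\hat U$, $R_\bullet T\hat U$ and $T\hat U$ are $O_*(1)$.
\item[(b)] For $\bullet\in\{U,\cy\}$, the matrices $\Delta_\bullet$ and $R_\bullet\Pi$ are $O_*(n^{-1/2})$. So are
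\[
Y_U\hat U-\Sigma,\quad R_UT\hat U-t\Sigma^2,\quad Y_\cy\hat U,\quad R_\cy T\hat U,\quad \Pi T\hat U .
\]
\item[(c)] For every unit vector $g$ in the complex span of $U_+$,
\[
\Big|\,\|Y_1g\|-\Big(\sum_{k\ge0}|t|^{2k}\langle\ind_{V_1},S^k|g|^2\rangle\Big)^{1/2}\Big|\lesssim\tau^{3h/4}.
\]
\end{enumerate}
\end{proposition}

The rest of this appendix is deterministic and takes place on this event. Disjoint short cycles have no chords, since a chord would create another short cycle.

\subsection{Proof of Theorem~\ref{thm:values}}

Take $\sigma=1$ for $B$ and $\sigma=0$ for $B^\circ$. With $\Theta=\Pi'+\sigma\Pi$, the corresponding edge matrix is $\cB\Theta$.

\paragraph{A linear system}
For an arbitrary $\mu$, put $s=(I-t\cB\Theta)\mu$ and $\beta=tU^\top Z\Theta\mu$. Then $(I-t\cB)\Theta\mu=s-(1-\sigma)\Pi\mu$. Applying Lemma~\ref{lem:inverse} to $\Theta\mu$ gives, for each family of rows,
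\begin{equation}\label{eq:rows}
tZ_\bullet\Theta\mu=tY_\bullet\hat U\beta+\Delta_\bullet\Pi'\mu+\big(\sigma\Delta_\bullet-(1-\sigma)R_\bullet\big)\Pi\mu+R_\bullet s .
\end{equation}
We have $Z_E=\cB$ and $Z_U=U^\top Z$. Since the short cycles are disjoint and chordless, $Z_\cy=\Pi\cB\Pi'$. In these three cases the left side of \eqref{eq:rows} equals, respectively,
\[
\mu-s,\qquad \beta,\qquad \Pi(\mu-s)-\sigma t\,\Pi\cB\Pi\mu .
\]
Put $z=(\beta,\Pi\mu)$ and $\Xi=\Sigma\oplus\sigma\Pi\cB\Pi$, acting on $\mathbb C^{2r}\oplus\operatorname{im}\Pi$. Keep the rows $E$ outside short cycles, the rows $U$, and the rows $\cy$. They form a square system
\begin{equation}\label{eq:system}
\sT(t)\begin{pmatrix}\Pi'\mu\\ z\end{pmatrix}=\sR(t)s,\qquad
\sR=\begin{pmatrix}\Pi'(I+R_E)\\ R_U\\ \Pi+R_\cy\end{pmatrix},
\end{equation}
whose coefficients are polynomials in $t$. By Proposition~\ref{prop:main}, its blocks satisfy, for $|t|\le\tau_0$,
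\[
\|\sT_{11}-I\|\le\tfrac12,\quad \sT_{12}=O_*(1),\quad \sT_{21}=O_*(n^{-1/2}),\quad \sT_{22}=I-t\Xi+O_*(n^{-1/2}).
\]
The Schur complement is therefore holomorphic on this disc, with
\begin{equation}\label{eq:schur}
\Psi(t):=\sT_{22}-\sT_{21}\sT_{11}^{-1}\sT_{12}=I-t\Xi+O_*(n^{-1/2}).
\end{equation}
On the disc, $\det\Psi$ and $\det\sT$ have the same zeros with the same multiplicities.

Now group the columns of $\sT$ as $(\sT_\mu,\sT_\beta)$. Since \eqref{eq:system} holds for all $\mu$, we have $\sT_\mu+t\sT_\beta U^\top Z\Theta=\sR(I-t\cB\Theta)$. Column operations give
\begin{equation}\label{eq:divide}
\det\sT=\pm\det(\sR,\sT_\beta)\,\det(I-t\cB\Theta).
\end{equation}
So the polynomial $\det(I-t\cB\Theta)$ divides $\det\sT$.

\paragraph{The comparison matrix}
Each orientation of a short cycle $\fc$ of length $j$ gives a block $\Xi_0$ of $\Xi$. It is a weighted cyclic shift with $\Xi_0^j=wI$, where $w=\sigma w(\fc)$. Hence
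\[
\det(I-t\Xi)=\prod_\lambda(1-t^2\lambda),
\]
where $\lambda$ runs over $\mathcal S$ if $\sigma=0$ and over $\mathcal S\cup\mathcal C$ if $\sigma=1$. Moreover $(I-t\Xi_0)^{-1}=(1-t^jw)^{-1}\sum_{i<j}(t\Xi_0)^i$, and $(1-t^jw)^{-1}$ is the average of $(1-t\alpha)^{-1}$ over the eigenvalues $\alpha$ of $\Xi_0$. Thus
\begin{equation}\label{eq:block}
(I-t\Xi_0)^{-1}=O_*\big(\max_\alpha|1-t\alpha|^{-1}\big),\qquad |t|\le1 .
\end{equation}
This also holds for the $1\times1$ blocks of $\Sigma$. All eigenvalues of $\Xi$ have modulus at most $L$.

\paragraph{No extra eigenvalues}
Let $\delta=n^{-1/2+\eps/2}$, and let $\mathcal D$ be the union of the open discs of radius $\delta$ around the zeros of $\det(I-t\Xi)$. There are $O_*(1)$ discs. Each component of $\mathcal D$ thus has diameter and perimeter $O_*(\delta)$, and lies at distance at least $1/(2L)$ from the origin.

If $|t|\le\tau_0$ and $t\notin\mathcal D$, then $|1-t\alpha|\ge\delta/2$ for each eigenvalue $\alpha$ of $\Xi$, as one sees by treating $|\alpha|\le1/2$ and $|\alpha|>1/2$ separately. By \eqref{eq:schur} and \eqref{eq:block}, every convex combination of $\Psi(t)$ and $I-t\Xi$ is then invertible, and
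\begin{equation}\label{eq:Psiinv}
\Psi(t)^{-1}=(I-t\Xi)^{-1}+O_*(n^{-1/2}\delta^{-2}).
\end{equation}
By \eqref{eq:divide}, such a $t$ is not a zero of $\det(I-t\cB\Theta)$.

Let $\Omega$ be a component of $\mathcal D$ with closure in $\{|t|<\tau_0\}$. Let $q$ and $q'$ be the numbers of zeros in $\Omega$ of $\det(I-t\Xi)$ and $\det(I-t\cB\Theta)$. The argument principle, applied along the convex combinations, shows that $\det\Psi$ has $q$ zeros in $\Omega$. Hence $q'\le q$ by \eqref{eq:divide}.

\paragraph{No missing eigenvalues}
Define two maps that do not depend on $t$:
\[
\mathsf I(b,y)=T\hat Ub+y\quad(b\in\mathbb C^{2r},\ y\in\operatorname{im}\Pi),\qquad \mathsf O\mu=(U^\top Z\Theta\mu,\ \Pi\mu).
\]
Let $t\in\partial\Omega$, and take $s=\mathsf I(b,y)$ and $\mu=(I-t\cB\Theta)^{-1}s$ in \eqref{eq:system}. By Proposition~\ref{prop:main}, the first block of $\sR\mathsf I$ is $O_*(1)$, and the other two together equal $t\Sigma^2\oplus I+O_*(n^{-1/2})$. Eliminating $\Pi'\mu$ yields
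\[
\Psi z=\big(t\Sigma^2\oplus I+O_*(n^{-1/2})\big)(b,y).
\]
Since $z=(tI\oplus I)\mathsf O\mu$ and $|t|\ge1/(2L)$, equation \eqref{eq:Psiinv} gives
\[
\mathsf O(I-t\cB\Theta)^{-1}\mathsf I=(I-t\Xi)^{-1}(\Sigma^2\oplus I)+O_*(n^{-1/2}\delta^{-2}).
\]
Integrate this against $-dt/(2\pi it)$ over $\partial\Omega$. Let $\mathsf P'$ and $\mathsf P$ be the spectral projections of $\cB\Theta$ and $\Xi$ for the eigenvalues whose reciprocals lie in $\Omega$. Their ranks are $q'$ and $q$, and we obtain
\[
\mathsf O\mathsf P'\mathsf I=\mathsf P(\Sigma^2\oplus I)+O_*(n^{-\eps/2}).
\]
The matrix $\Sigma^2\oplus I$ preserves $\operatorname{im}\mathsf P$ and does not decrease norms there, because the eigenvalues involved have modulus above $1$. The right side is therefore injective on $\operatorname{im}\mathsf P$. Hence $q'\ge q$, and so $q'=q$.

\paragraph{Conclusion}
Every component of $\mathcal D$ that meets $\{|t|\le(1+\eps)^{-1/2}\}$ has closure in $\{|t|<\tau_0\}$. These components come in pairs $\Omega\neq-\Omega$. In one component from each pair, match the zeros of the two determinants and apply $t\mapsto t^{-2}$. Matched values differ by $O_*(\delta)\le n^{-1/2+\eps}$. By Lemma~\ref{lem:edges}, this is the required matching. \qed

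\subsection{Proof of Theorem~\ref{thm:vectors}}

Let $\lambda$ be the eigenvalue, and choose $t=\lambda^{-1/2}$ with $t\nu_i=1+O(n^{-1/2+\eps})$. Then $|t|\le\tau_0$. Lemma~\ref{lem:edges} provides $\mu\ne0$ with $s=0$, such that $\zeta':=tZ_1\Theta\mu$ is a nonzero scalar times $\zeta$. By \eqref{eq:system},
\[
\Pi'\mu=-\sT_{11}^{-1}\sT_{12}z\qquad\text{and}\qquad \Psi z=0 .
\]
So $z\ne0$, and we normalize $\|z\|=1$. Then $(I-t\Xi)z=O_*(n^{-1/2})$.

Consider a block of $\Xi$ other than the entries $+\nu_i$ of $\Sigma$. Each of its eigenvalues $\alpha$ satisfies $|1-t\alpha|^{-1}=O_*(n^{1/4})$. This is clear for $\alpha\in\{0,-\nu_i\}$. Otherwise it follows from the separation hypothesis and $|1-t\alpha||1+t\alpha|=|\lambda-\alpha^2|/|\lambda|$. By \eqref{eq:block}, the part of $z$ in these blocks is $O_*(n^{-1/4})$. Consequently there is a unit singular pair $(\phi,\psi)$ for $\nu_i$ such that, with $g=(\phi,\psi)/\sqrt2$,
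\[
\beta=U^\top g+O_*(n^{-1/4}),\qquad \Pi\mu=O_*(n^{-1/4}).
\]
The rows $E$ and $1$ of \eqref{eq:rows} now read
\[
\mu=Y_Eg+\Delta_E\Pi'\mu+O_*(n^{-1/4}),\qquad \zeta'=Y_1g+\Delta_1\Pi'\mu+O_*(n^{-1/4}).
\]
By Proposition~\ref{prop:main}(a), the first gives $\|\mu\|\lesssim\tau^{-h/4}$, and the second then gives $\|\zeta'-Y_1g\|\lesssim\tau^{h/2}$.

The coefficients of the series in Proposition~\ref{prop:main}(c) are at most $K^2$, by \eqref{eq:Sk}. Replacing $|t|$ by $1/\nu_i$ thus changes its value by $O_*(n^{-1/2+\eps})$. Separating even and odd $k$, the value at $1/\nu_i$ is $\Gamma(\phi)/2$. Hence
\[
\big|\,\|\zeta'\|-\sqrt{\Gamma(\phi)/2}\,\big|\lesssim\tau^{h/2}.
\]
Finally, $(\phi,0)$ lies in the span of $U$, so
\[
\langle\phi,\zeta'\rangle=\langle(\phi,0),U\beta\rangle=2^{-1/2}+O_*(n^{-1/4}).
\]
Divide these two estimates, using $\Gamma(\phi)\ge1$, and absorb the phase between $\zeta$ and $\zeta'$ into $\phi$. \qed

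\section{Parameter inequalities}\label{app:ineq}

With our normalization,
\begin{equation}\label{eq:entries}
|A_{uv}|\le\sqrt KX_{uv},\qquad |M_{uv}|\le\frac L{\sqrt{mn}}\le\sqrt Kp,\qquad \E W_{uv}^2+M_{uv}^2=S_{uv}\le\frac K{\sqrt{mn}} .
\end{equation}
In particular $\|S\delta_v\|\le K/\sqrt{N_v}$, where $\delta_v$ is a coordinate vector. For $k\geq2$ write $(S^k)_{uv}=\langle S\delta_u,S^{k-2}S\delta_v\rangle$ and use $\|S\|=1$. Together with \eqref{eq:entries}, this gives
\begin{equation}\label{eq:Sk}
(S^k)_{uv}\le\frac{K^2}{\sqrt{N_uN_v}}\quad(k\ge1),\qquad\quad \sum_u\frac{(S^k)_{vu}}{\sqrt{N_u}}\le\frac{K^2}{\sqrt{N_v}}\quad(k\ge0).
\end{equation}
The second bound uses that only one side of the graph contributes to the sum.

Next, consider a product of at most $4h$ entries of $A$, $W$ and $X$, involving exactly $j$ distinct pairs. Each factor is at most $\sqrt K(X_{uv}+p)$ in modulus, and $\E(X_{uv}+p)^i\le2^ip$ for $i\geq1$. Therefore
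\begin{equation}\label{eq:product}
\E|\text{product}|=O_*(p^j).
\end{equation}

\section{Local study of $G$}\label{app:local}

\subsection{Counting small subgraphs}

Consider a list of at most four walks in the complete bipartite graph. Each has length at most $h$ and is self-avoiding, except possibly for its last vertex. Let $\cG$ be their union, and assume it has no isolated vertex in $V_2$. Write $|\cG|$ for its number of pairs, $\chi=|V(\cG)|-|\cG|$, and $\ell$ for its number of degree-one vertices in $V_2$.

\begin{lemma}\label{lem:count}
For $j\in\{-1,0,1\}$, the sum of $p^{|\cG|}(n/m)^{\ell/2}$ over all such lists with $\chi\le j$ is $O_*(n^j)$.
\end{lemma}

\begin{proof}
Group the lists into shapes, up to relabeling within $V_1$ and $V_2$. One shape contributes at most
\[
d^{|\cG|}(n/m)^{\ell/2}\prod_{v\in V(\cG)}N_v^{1-\deg(v)/2}\le d^{4h}n^\chi .
\]
Indeed, the factor $(n/m)^{\ell/2}$ turns $m$ into $n$ at the leaves, and all other vertices of $V_2$ have a nonpositive exponent.

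We encode a shape step by step, in the manner of \cite{FK}. A step goes to a new vertex, or follows a known pair (at most $12$ choices), or uses a new pair to reach a known vertex (at most $4h+4$ choices). The last case occurs at most $4-\chi$ times. Including lengths and starting points, there are at most $O(1)^h(4h+4)^{4-\chi}$ shapes with a given $\chi$. Summing over $\chi\le j$ proves the claim.
\end{proof}

A cycle has $\chi=\ell=0$. Two distinct cycles with a common vertex have $\chi\le-1$ and $\ell=0$. Hence
\begin{equation}\label{eq:cycles}
\E\,\#\{\text{short cycles}\}=O_*(1),\qquad \dP(\text{two short cycles intersect})=O_*(1/n).
\end{equation}

\subsection{Short paths that close a cycle}

Write $H_F=H_F^\le+H_F^>$, according to whether $|\gamma|\le h-3$ or not.

\begin{lemma}\label{lem:short}
For $|t|\le1$ and $\bullet\in\{1,E\}$, we have $\E\|H_\bullet^\le\Pi'\|_F^2=O_*(1/n)$.
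\end{lemma}

\begin{proof}
In a nonzero term of $H_F(v,f)$, the vertex $f_1$ has the two distinct neighbors $\gamma^+$ and $f_2$ in $G$. So
\begin{equation}\label{eq:Hweight}
\omega_f=1\quad\text{on the nonzero columns of }H_F,\ H_F^\le\text{ and }H_F^> .
\end{equation}
The terms of $H_E^\le(e,f)$ correspond to walks $\pi=(e_1,\gamma,f_1,f_2)$ of length at most $h$. Such a walk is self-avoiding until its last step $f$, which closes a cycle. Expand
\[
\sum_{e,f}X_e\,\omega_e\,|H_E^\le(e,f)|^2\,\ind\{f\text{ is on no short cycle of }G\}
\]
as a sum over two walks $\pi,\pi'$ with the same first and last steps. Only $e_1$ can be a leaf of their union $\cG$. If it is a leaf in $V_2$, the upper bound on $\omega_e$ in \eqref{eq:omega} is independent of the variables on $\cG$ and has mean at most $2d\sqrt{n/m}$. Otherwise we use $\omega_e\le1$. By \eqref{eq:product}, each term has absolute expectation $O_*(p^{|\cG|}(n/m)^{\ell/2})$.

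If $\pi\ne\pi'$, then $\cG$ contains two distinct paths from $e_1$ to $f_1$, and also the pair $f$, which belongs to neither. So $\chi\le-1$, and these terms sum to $O_*(1/n)$ by Lemma~\ref{lem:count}.

If $\pi=\pi'$, then $\chi=0$. The cycle closed by $f$ is not contained in $G$, so in a nonzero term some pair of $\gamma$ is not an edge. Since $\E[W_{uv}^2\ind\{X_{uv}=0\}]\le Kp^2$, we gain a factor $hp\le hd/n$, and Lemma~\ref{lem:count} again gives $O_*(1/n)$.

For $\bullet=1$, use the walks $(\gamma,f_1,f_2)$. They start in $V_1$, so $\ell=0$ and the same two cases apply.
\end{proof}

\subsection{Norms of the candidate eigenvectors}

Write $Y_1=\sum_kt^kY^{(k)}$.

\begin{lemma}\label{lem:gram}
For flat $b,b'$ and $k,l\le h$,
\[
\E\big|\langle Y^{(k)}b,Y^{(l)}b'\rangle-\ind\{k=l\}\langle\ind_{V_1},S^k(b\circ b')\rangle\big|^2=O_*(1/n).
\]
\end{lemma}

\begin{proof}
The inner product is the sum of $W_\gamma W_{\gamma'}b(\gamma^+)b'(\gamma'^+)$ over self-avoiding paths of lengths $k,l$ with a common start in $V_1$. Only $\gamma=\gamma'$ contributes to its mean.

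The quantity $\langle\ind_{V_1},S^k(b\circ b')\rangle$ is a sum over all walks $\gamma$ of length $k$ from $V_1$. Its terms are bounded by $L^2(Kp)^k/N_{\gamma^+}$, and these bounds sum to $O_*(1)$. At most a fraction $h^2/n$ of the walks repeat a vertex. Since $M_{uv}^2\le pS_{uv}$, replacing each $S_{uv}$ by $\E W_{uv}^2$ changes a term by a relative amount at most $hp$. So the mean is correct up to $O_*(1/n)$.

Two terms of the inner product have zero covariance unless they share a pair. In that case the union of the four paths is connected, so $\chi\le1$. Each of its leaves in $V_2$ is a final vertex of one of the paths. The four values of $b,b'$ therefore contribute at most $L^4n^{-2}(n/m)^{\ell/2}$. By \eqref{eq:product} and Lemma~\ref{lem:count}, the variance is $O_*(1/n)$.
\end{proof}

\section{Second moments and norm bounds}\label{app:norms}

\subsection{Bounds for one row}

Let $|F|\le h$. Let $J$ be empty, or the set of pairs of a path or cycle of length at most $h$ in which every pair has an endpoint in $F$. We write $\E_J$ for the expectation conditional on $J\subset G$. A path avoiding $F$ uses no pair of $J$.

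Let $a\in\mathbb R^V$, and assume that either $F=\emptyset$, or $a=\delta_v$ for some $v\notin F$. Put
\[
[a]=\sum_v\frac{a(v)^2}{\sqrt{nN_v}} .
\]

\begin{lemma}\label{lem:moments}
For $|t|\le\tau$ and flat $b$:
\begin{enumerate}
\item[(i)] $\E_J|a^\top(Y_Fb-b)|^2\lesssim[a]$ and $\E_J|a^\top(R_FTb-tM(b\ind_{F^c}))|^2\lesssim[a]$;
\item[(ii)] $\E_J\|a^\top D_F\|^2\lesssim[a]/n$;
\item[(iii)] $\E_J\|a^\top H_F\|^2\lesssim[a]$ and $\E_J\|a^\top H_F^>\|^2\lesssim\tau^{2h}[a]$;
\item[(iv)] $\E_J\|a^\top R_F\Pi\|^2=O_*([a])$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use orthogonality in the following form. Let $J'\supset J$ be a set of pairs, and let the coefficients $c_\gamma$ depend only on the variables on $J'$. Suppose that at most $q$ paths in the sum share the same set of pairs outside $J'$. Then
\begin{equation}\label{eq:orth}
\E_J\Big|\sum_\gamma c_\gamma W_\gamma\Big|^2\le q\sum_\gamma\E_J|c_\gamma W_\gamma|^2 .
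\end{equation}
Indeed, conditionally on the variables on $J'$, terms with different sets are orthogonal, and Cauchy--Schwarz applies within each class. Below, sums over $f$ run over all oriented pairs, since $A_f=0$ on non-edges.

\medskip\noindent(i) Substitute $A_f=W_f+M_f$ in $R_FTb$. The first part is $Y_Fb-b$. The second part is
\[
\sum_\gamma t^{|\gamma|+1}W_\gamma\sum_{u\notin F\cup\gamma}M_{\gamma^+u}b(u),
\]
in which the trivial path gives $tM(b\ind_{F^c})$. Both quantities in (i) thus have the form $\sum_{|\gamma|\ge1}a(\gamma_0)t^{|\gamma|}c_\gamma W_\gamma$, with deterministic $|c_\gamma|^2\lesssim1/N_{\gamma^+}$. A nontrivial path is determined by its pairs up to reversal. By \eqref{eq:orth} with $q=2$ and \eqref{eq:Sk}, the second moment is
\begin{equation}\label{eq:Ysum}
\lesssim\sum_{k\ge1}\tau^{2k}\sum_{v,u}a(v)^2\frac{(S^k)_{vu}}{N_u}\lesssim[a].
\end{equation}

\medskip\noindent(ii) Fix $f$, and apply \eqref{eq:orth} to $a^\top D_F(\cdot,f)$ with $J'=J\cup\{f\}$. We may take $q=4$. If $a=\delta_v$, a path is determined by its pairs, so $q=2$ suffices. If $F=\emptyset$, a nonempty set of pairs outside $f$ comes from at most four paths. The empty set comes only from the two orientations of $f$ and the trivial paths at $f_1,f_2$.

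We have $\E_J[W_\gamma^2A_f^2]\le KS_\gamma$ if $f$ is a pair of $J$ or $\gamma$, and $\E_J[W_\gamma^2A_f^2]\le S_\gamma S_f$ otherwise. At most $2m(h+|\gamma|+1)$ oriented pairs $f$ meet $F\cup\gamma$. By \eqref{eq:entries}, these bounds sum over $f$ to $\lesssim(|\gamma|+1)S_\gamma\sqrt{m/n}$.

Finally, the deterministic bound $\sqrt{N_{f_1}/n}$ on $\omega_f^{-1}$ equals $\sqrt{m/N_{\gamma^+}}$ whenever $M_{\gamma^+f_1}\ne0$. Hence, by \eqref{eq:Sk},
\[
\E_J\|a^\top D_F\|^2\lesssim\frac1{mn}\sqrt{\frac mn}\sum_\gamma a(\gamma_0)^2(|\gamma|+1)\tau^{2|\gamma|}S_\gamma\sqrt{\frac m{N_{\gamma^+}}}\lesssim n^{-3/2}\sum_v\frac{a(v)^2}{\sqrt{N_v}}=\frac{[a]}n .
\]

\medskip\noindent(iii) By \eqref{eq:Hweight}, the weights $\omega_f$ can be ignored. Fix $f$ and split $A_{\gamma^+f_1}=W_{\gamma^+f_1}+M_{\gamma^+f_1}$. The path $(\gamma,f_1)$ is self-avoiding and uses no pair of $J'=J\cup\{f\}$. If $F=\emptyset$, then $\gamma$ is nontrivial, since it contains $f_2\ne\gamma^+$. So \eqref{eq:orth} applies to each part with $q=2$, and
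\[
\E_J|a^\top H_F(\cdot,f)|^2\le4\sum_\gamma a(\gamma_0)^2\tau^{2|\gamma|}\,S_\gamma S_{\gamma^+f_1}\E_JA_f^2 ,
\]
with $\gamma$ constrained as in the definition of $H_F$. Fix $\gamma_0=v$ and $|\gamma|=k$, and sum $S_\gamma S_{\gamma^+f_1}\E_JA_f^2$ over $\gamma$ and $f$. There are three cases.
\begin{itemize}
\item The terms with $f\in J$ give at most $2hK\max_u(S^{k+1})_{vu}$.
\item The other terms with $f_2\in F\cup\{v\}$ give at most $(h+1)\max_u(S^{k+2})_{vu}$.
\item For each $1\le j<k$, the terms with $f_2=\gamma_j$ give at most $\sum_u(S^j)_{vu}(S^{k+2-j})_{uu}$.
\end{itemize}
By \eqref{eq:Sk}, each of these bounds is $\lesssim(nN_v)^{-1/2}$. Paths of length $k$ thus contribute $\lesssim(k+1)\tau^{2k}[a]$. Sum over $k\ge0$ for $H_F$, and over $k>h-3$ for $H_F^>$.

\medskip\noindent(iv) We have
\[
\|a^\top R_F\Pi\|^2\le\sum_{\fc}\ind\{\fc\subset G\}\sum_{f\text{ on }\fc}|a^\top R_F(\cdot,f)|^2 ,
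\]
where $\fc$ runs over the short cycles of the complete bipartite graph. Fix $\fc$ and $f$. The paths in $R_F(\cdot,f)$ all end at $f_1$, so they are determined by their pairs. Apply \eqref{eq:orth} with $J'=J\cup\fc$ and $q=2^h$, and bound $W_{uv}^2$ by $4K$ on $\fc$. The expectation of this term is at most
\[
2^hK\,p^{|\fc\setminus J|}\sum_\gamma a(\gamma_0)^2\cdot\tau^{2|\gamma|}(4K)^{|\gamma\cap\fc|}S_{\gamma\setminus\fc},
\]
where $\gamma\cap\fc$ and $\gamma\setminus\fc$ refer to sets of pairs. Call the factor after the dot the weight of $\gamma$.

Cut $\gamma$ at its visits to $V(\fc)$. This gives at most $h$ pieces, each of which is either a single pair of $\fc$ or uses no pair of $\fc$. From a given vertex $v$, the pieces of the first kind have total weight at most $8K$. Those of the second kind have total weight at most
\[
\sum_{k\ge1}\tau^{2k}\sum_{u\in V(\fc)}(S^k)_{vu}\lesssim(nN_v)^{-1/2},
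\]
which is less than $1$. So the paths from $v$ have total weight $O_*(1)$, and those beginning with a piece of the second kind have total weight $O_*((nN_v)^{-1/2})$.

Any other path from $v$ is trivial or begins with a pair of $\fc$. Then $\fc$ has a pair at $v$ that avoids $F$, namely $f$ or the first pair of $\gamma$, and this pair is not in $J$. It remains to check that
\begin{equation}\label{eq:palm}
\sum_\fc p^{|\fc\setminus J|}=O_*(1),\qquad \sum_{\fc\text{ with a pair at $v$ not in }J}p^{|\fc\setminus J|}=O_*\big((nN_v)^{-1/2}\big).
\end{equation}
In the first sum, the cycles that do not touch $J$ are covered by \eqref{eq:cycles}. Cut all other cycles in either sum at their visits to $V(J)\cup\{v\}$. The number of walks of length $k$ from $u$ to $u'$, multiplied by $p^k$, is at most $d^k(N_uN_{u'})^{-1/2}$. Thus the pieces from $u$ that are not pairs of $J$ have total $p$-weight $O_*((nN_u)^{-1/2})\le1$. At most two pieces from $u$ are pairs of $J$, and each has weight $1$. Multiplying over at most $h$ pieces gives the first bound. For the second, start with a piece at $v$ that is not a pair of $J$.
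\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

\paragraph{Summing over rows}
Suppose that a nonnegative random quantity $\Phi(v,F)$ satisfies $\E_J\Phi(v,F)\le\eta\,(nN_v)^{-1/2}$ for all $v,F,J$ as above. Then
\begin{equation}\label{eq:sumrows}
\E\sum_{x\in V_1}\Phi(x,\emptyset)\le\eta,\qquad \E\sum_e\omega_e\Phi(e_2,\{e_1\})\le3d^2\eta,\qquad \E\sum_{\text{rows }\cy}\Phi=O_*(\eta/n).
\end{equation}
The first bound is immediate. For the third, take $J=\fc$ and use \eqref{eq:cycles}. In the second, the edges leaving $V_1$ contribute at most $mnp\,\eta/\sqrt{mn}=d\eta$, by taking $J=\{e\}$. For an edge $(y,x)$ leaving $V_2$, use \eqref{eq:omega}, taking for $J$ either that edge or the path $(x',y,x)$. These edges contribute at most
\[
mnp\,\big(\sqrt{n/m}+np\big)\,\eta/n=(d+d^2)\eta .
\]
The rows $U$ are handled directly by Lemma~\ref{lem:moments}, because $[a]\le1/n$ for a unit vector $a$.

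\paragraph{Bounds at a fixed $t$}
Let $|t|=\tau$. For flat $b$, both $b(v)^2$ and $|M(b\ind_{F^c})(v)|^2$ are $\lesssim1/N_v\le(nN_v)^{-1/2}$. Also $U^\top\hat U=\Sigma$ and $U^\top M\hat U=\Sigma^2$. Lemma~\ref{lem:moments} and \eqref{eq:sumrows} therefore bound the expected squared Frobenius norm by $O_*(1)$ for the last five matrices in (a), and by $O_*(1/n)$ for every matrix in (b).

For $\bullet\in\{1,E\}$, they also give $\E\|Y_\bullet U_+\|_F^2\lesssim1$, since $U_+$ has at most $L^2$ columns. Writing $\Delta=H^>+H^\le-D$ and using Lemma~\ref{lem:short} for the middle term,
\[
\E\|\Delta_\bullet\Pi'\|_F^2\lesssim\tau^{2h}+O_*(1/n)\lesssim\tau^{2h}.
\]
Restricting \eqref{eq:Ysum} to $k>h$ shows likewise that $\E\|\sum_{k>h}t^kY^{(k)}U_+\|_F^2\lesssim\tau^{2h}$.

\paragraph{Uniformity in $t$}
Each of these matrices is a polynomial $P(t)$, and the norms do not depend on $t$. By Cauchy's formula,
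\[
\E\sup_{|t|\le\tau_0}\|P(t)\|_F^2\le(\tau-\tau_0)^{-2}\sup_{|t|=\tau}\E\|P(t)\|_F^2 .
\]
Apply Markov's inequality, losing a factor $\tau^{-h/2}$, to these squared suprema, to the number of short cycles, and to the sum of the squared errors in Lemma~\ref{lem:gram} over $k,l\le h$ and the columns of $U_+$. This is a bounded number of events. Together with \eqref{eq:cycles}, it proves the statements on cycles, (a) and (b), with probability $1-O(\tau^{h/2})$.

On the same event, for $g$ as in (c), we have $\|\sum_{k>h}t^kY^{(k)}g\|\lesssim\tau^{3h/4}$ and
\[
\Big\|\sum_{k\le h}t^kY^{(k)}g\Big\|^2=\sum_{k\le h}|t|^{2k}\langle\ind_{V_1},S^k|g|^2\rangle+O_*(n^{-1/2}).
\]
By \eqref{eq:Sk}, the terms $k>h$ of the series sum to $\lesssim\tau^{2h}$. This proves (c). \qed

\section{Proofs of Propositions~\ref{prop:theta2} and~\ref{prop:lower}}\label{app:opt}

\begin{proof}[Proof of Proposition~\ref{prop:theta2}]
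Take $h=\lceil\sqrt{\log n}\rceil$. Let $\mathcal N$ be the number of $4$-cycles of $G$ inside the submatrix, whose size we denote by $n'\times m'$. Then $\E\mathcal N=\binom{n'}2\binom{m'}2p^4$ is bounded away from $0$ and $\infty$. By Lemma~\ref{lem:count}, $\E\mathcal N^2\le(\E\mathcal N)^2+\E\mathcal N+o(1)$. So $\dP(\mathcal N\ge1)\ge(\E\mathcal N)^2/\E\mathcal N^2$ is bounded away from zero. Such a cycle has $|w(\fc)|=\theta_2^4$, and hence four cycle values of modulus $\theta_2^2$. Theorem~\ref{thm:values} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $(u',v')$ be an independent copy of $(u,v)$. For $\nu<d^{-1/2}$,
\[
\E_0\Big(\frac{d\dP_\nu}{d\dP_0}\Big)^2=\E\prod_{x,y}(1+p\nu^2u_xu_x'v_yv_y')\le\E e^{p\nu^2\langle u,u'\rangle\langle v,v'\rangle}\le\E e^{d^2\nu^4\langle u,u'\rangle^2/(2n)}\le\frac1{\sqrt{1-d^2\nu^4}} .
\]
The last two steps use $\cosh x\le e^{x^2/2}$, the final one after writing $e^{y^2/2}=\E e^{y\mathsf g}$ for a standard Gaussian $\mathsf g$. By Cauchy--Schwarz, events of vanishing probability under $\dP_0$ have vanishing probability under $\dP_\nu$. This proves the first claim.

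For the second, revealing $u$ can only increase the divergence. Given $u$ and $X$, the columns are independent. A column with at most one observation has the same law for all $\nu$, because $v_y$ is uniform. In each other column, reveal $v_y$ as well. Each observation there contributes at most $(\nu-\nu')^2/(1-\nu'^2)\le2(\nu-\nu')^2$. The expected number of such observations is at most $mnp\cdot np=d^2n$.
\end{proof}

\end{document}
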